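# THE WEAKEST PROJECTIVE CRITERION FOR THE INVARIANCE PRINCIPLE FOR STATIONARY SEQUENCES

Claude

*Autonomous unpublished manuscript*

A projective criterion is a condition on the inner products of the predictors $E(X_i|\mathcal F_0)$ of a stationary sequence. We determine the weakest such criterion for Donsker's theorem, both for the partial sums and for the conditionally centered sums. The main result is a dichotomy. Either some ergodic sequence with the given inner products has normalized maxima that are not stochastically bounded, or all of them satisfy, after conditional centering, a maximal inequality and the quenched and almost sure invariance principles. For the inner products of a reversible Markov chain, the dividing line is exactly the Maxwell–Woodroofe condition.

## 1. Results

Let $\theta$ be an invertible, ergodic, measure preserving transformation of a probability space, and let $\mathcal F_j=\theta^{-j}\mathcal F_0$ be a nondecreasing filtration. Let $X_0$ be centered, square integrable and $\mathcal F_0$-measurable, and put $X_i=X_0\circ\theta^i$. Write $E_j=E(\cdot|\mathcal F_j)$, $P_j=E_j-E_{j-1}$, $\|X\|=\sqrt{EX^2}$ and

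$$S_n=\sum_{i=1}^nX_i,\qquad \bar S_n=S_n-E_0S_n,\qquad \Gamma_{ij}=E[E_0(X_i)E_0(X_j)],\quad i,j\ge0 .$$

We denote by $W$ a standard Brownian motion on $[0,1]$.

A *model* of $\Gamma$ is any ergodic stationary sequence of this kind, together with its filtration, that has the same matrix $\Gamma$. A *projective criterion* is a property of $\Gamma$. The $L_2$ conditions of Gordin (1969), Heyde (1974) and Hannan (1979) are projective criteria. So is the condition of Maxwell and Woodroofe (2000),

$$\sum_{n\ge1}n^{-3/2}\|E_0S_n\|<\infty.\tag{1}$$

We ask for which $\Gamma$ every model satisfies the invariance principle.

Put $d_i=P_0X_i$ and $B_k=d_0+\dots+d_k$, both zero for negative indices. Let $H$ be the closed span of the $d_i$ in $L_2$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Then $\sum|d_i|^2<\infty$ and $\langle d_i,d_j\rangle=\Gamma_{ij}-\Gamma_{i+1,j+1}$.

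On an auxiliary probability space with a filtration $(\mathcal G_j)_{j\ge0}$, let $w=(w_t)_{t\in Z}$ be bounded real random variables, all but finitely many identically zero. Define

$$v_j=\sum_{i\ge0}\big[E(w_{j+i}|\mathcal G_j)-E(w_{j+i}|\mathcal G_{j-1})\big]d_i,\qquad \Phi(w)=\operatorname{tr}\Big[\Big(\sum_{j\ge1}E\,v_j\otimes v_j\Big)^{1/2}\Big],$$

where $v\otimes v$ is the operator $h\mapsto\langle v,h\rangle v$. The number $\Phi(w)$ depends on $(X_i)$ only through finitely many entries of $\Gamma$. Our criterion involves

$$\Lambda=\sup_\tau\Phi(1_{(0,\tau]}),\tag{2}$$

where the supremum is over all auxiliary filtrations and their bounded stopping times. For martingale differences, $\Lambda=0$.

**Theorem 1.1.** *Suppose that $\Lambda<\infty$. Then $B_k$ converges in $L_2$ to a limit $D$, and the martingale $M_n=\sum_{j=1}^nD\circ\theta^j$ satisfies*

$$\Big\|\max_{k\le n}|\bar S_k-M_k|\Big\|\le36\,\Lambda\sqrt n\quad\text{for all }n,\tag{3}$$

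$$n^{-1}E_0\max_{k\le n}(\bar S_k-M_k)^2\to0\quad\text{a.s. and in }L_1,\tag{4}$$

$$\bar S_n-M_n=o\big(\sqrt{n\log\log n}\big)\quad\text{a.s.}\tag{5}$$

The limit theorems for stationary ergodic martingales therefore pass to $\bar S_n$ [for these, see Derriennic and Lin (2001) and Cuny (2017), Section 3]. The sequence $\max_{k\le n}\bar S_k^2/n$ is uniformly integrable. Almost surely, the conditional law of $\bar S_{[nt]}/\sqrt n$ given $\mathcal F_0$ converges to the law of $\|D\|W$, which is the quenched invariance principle. Strassen's almost sure invariance principle holds as well.

The hypothesis cannot be relaxed for any single matrix $\Gamma$.

**Theorem 1.2.** *If $\Lambda=\infty$, then $\Gamma$ has a model for which neither $\max_{k\le n}|S_k|/\sqrt n$ nor $\max_{k\le n}|\bar S_k|/\sqrt n$ is stochastically bounded.*

**Corollary 1.3.** *The sums $\bar S_n$ satisfy the invariance principle in every model of $\Gamma$ if and only if $\Lambda<\infty$. Every projective criterion that guarantees stochastic boundedness of $\max_{k\le n}|S_k|/\sqrt n$ also guarantees (3)–(5). In particular, this holds for every projective criterion for Donsker's theorem.*

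The uncentered sums also contain the drift $E_0S_n$, and their exact criterion uses many intervals instead of one. Consider random variables $\tau_t\in\{0,\dots,n\}$, $t\in Z$, on the auxiliary space. They need not be stopping times, and all but finitely many are identically zero. With $N=\sum_tP(\tau_t>0)>0$, put

$$\Lambda_n=\sup\frac{\Phi\big(\sum_t1_{(t,t+\tau_t]}\big)}{\sqrt{nN}} .$$

Let $H_m=\operatorname{span}(d_0,\dots,d_{m-1})$. Define $\Lambda_{n,m}$ in the same way, with each $d_i$ replaced by its projection on $H_m^\perp$. Thus $\Lambda_{n,0}=\Lambda_n$.

**Theorem 1.4.** *Suppose that $E_{-\infty}X_0=0$. Then $S_{[nt]}/\sqrt n$ converges weakly to a constant multiple of $W$ in every model of $\Gamma$ if and only if*

$$\sigma^2=\lim_n\frac{ES_n^2}{n}\ \text{exists and is finite},\qquad \sup_n\Lambda_n<\infty,\qquad \lim_m\limsup_n\Lambda_{n,m}=0.\tag{6}$$

*The limit is then $\sigma W$.*

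These criteria are variational, and we have no closed formula for $\Lambda$ in general. It can, however, be estimated by short arguments.

**Theorem 1.5.** (i) *We have*

$$\Lambda\le2\sum_{i\ge1}\|P_0X_i\|\qquad\text{and}\qquad\Lambda\le\frac12\sum_{l\ge0}2^{-l/2}\|E_0S_{2^l}\| .$$

(ii) *Let $X_n$ be a function of a stationary ergodic reversible Markov chain, with the filtration of the chain. Then $\Lambda<\infty$ if and only if (1) holds.*

(iii) *Let $X_n=\sum_{i\ge0}a_i\varepsilon_{n-i}$, where $\sum a_i^2<\infty$ and the $\varepsilon_j=\varepsilon_0\circ\theta^j$ are martingale differences of variance one. If $\sum a_i$ converges and $\sum_{i>k}a_i=O((\log k)^{-\gamma})$ for some $\gamma>1/2$, then $\Lambda<\infty$. This is false for $\gamma=1/2$.*

Peligrad and Utev (2005) proved a maximal inequality and Donsker's theorem under (1), and showed that no weights tending to zero can be inserted in (1). Under the same condition, the quenched invariance principle is due to Cuny and Merlevède (2014) and the almost sure one to Cuny (2017), both without centering. Under Hannan's condition $\sum\|P_0X_i\|<\infty$, the corresponding results are in Dedecker, Merlevède and Volný (2007), Cuny and Volný (2013) and Cuny (2015). These two conditions are not comparable [Durieu (2009)], and Heyde's condition does not imply Donsker's theorem [Volný and Samek (2000)].

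Corollary 1.3 shows that the passage from Donsker's theorem to the centered quenched and almost sure theorems is automatic for every projective criterion. The centering cannot be omitted, since the quenched theorem needs it even under Hannan's condition [Volný and Woodroofe (2010)]. Theorems 1.2 and 1.5(ii) show that, where (1) fails, the invariance principle of Kipnis and Varadhan (1986) cannot be deduced from $\Gamma$.

For an individual sequence, Dedecker and Merlevède (2002) characterized the conditional invariance principle, and Gordin and Peligrad (2011) characterized maximal martingale approximation. Their conditions involve maxima of partial sums and are not properties of $\Gamma$. Neither is the $L_1$ criterion of Dedecker and Rio (2000).

Our proofs treat $\Lambda$ as the value of an optimal stopping problem. The main new step is Proposition 2.3. Gains obtained at long lags and at short lags can be added, and this turns boundedness into martingale approximation.

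The other tools are classical. They are Pietsch's factorization argument, repetition of independent copies as in Stein (1961), the good-$\lambda$ method of Burkholder (1973), successive exit times in the spirit of Hitczenko (1990), and transference as in Calderón (1968). Theorem 1.5 also uses Bernstein's argument for absolutely convergent Fourier series and the binary search familiar from online learning [Littlestone (1988)].

Sections 2–5 contain the proofs of Theorems 1.1, 1.2, 1.4 and 1.5, in that order. We exclude the trivial case $H=\{0\}$.

## 2. Proof of Theorem 1.1

An *input* is a sequence $\xi=(\xi_j)_{j\ge1}$ of square integrable $H$-valued martingale differences for an auxiliary filtration, identically zero from some index on. We set $\xi_j=0$ for $j\le0$. Its total covariance and its energy are

$$V_\xi=\sum_jE\,\xi_j\otimes\xi_j,\qquad \mathcal E(\xi)=\operatorname{tr}V_\xi=\sum_jE|\xi_j|^2 .$$

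A *filter* is a sequence $b=(b_k)_{k\ge0}$ in $H$, and $(Tb)_k=b_{k+1}$. For $k\in Z$ put

$$Y_k(\xi,b)=\sum_{1\le j\le k}\langle\xi_j,b_{k-j}\rangle,\qquad s_k=s_k(\xi)=Y_k(\xi,B).$$

The letter $\tau$ denotes a bounded stopping time. Define

$$g(b)=\sup\{EY_\tau(\xi,b):\mathcal E(\xi)\le1\},\qquad \rho_m(b)^2=\sup_{|h|\le1}\sum_{i>m}\langle h,b_i-b_{i-1}\rangle^2 .$$

By optional stopping, $g$ does not change when a constant vector is added to $b$. Moreover,

$$|b_k-b_l|\le2g(b).\tag{7}$$

To see this, let the only nonzero term of the input be $\xi_1=\pm h$, with a fair sign and $|h|=1$, and stop at $k+1$ or $l+1$ according to the sign.

### 2.1. *Duality and factorization*

**Lemma 2.1.** *For every $w$ and every input on the same filtered space,*

$$E\sum_tw_t(s_t-s_{t-1})\le\Phi(w)\,\|V_\xi\|_{\rm op}^{1/2}.$$

*For every $w$, the left side equals $\Phi(w)$ for some input with $V_\xi\le I$ and with values in the span of finitely many $d_i$. In particular,*

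$$\Lambda=\sup\{Es_\tau(\xi):V_\xi\le I\}.\tag{8}$$

**Proof.** The left side equals $\sum_jE\langle\xi_j,v_j\rangle$. Let $e_i$ be orthonormal eigenvectors spanning the range of the finite rank operator $C=\sum_jE\,v_j\otimes v_j$, with eigenvalues $c_i$. Each $v_j$ lies in this range almost surely. By the Cauchy–Schwarz inequality,

$$\sum_i\sum_jE\langle\xi_j,e_i\rangle\langle v_j,e_i\rangle\le\sum_i\langle V_\xi e_i,e_i\rangle^{1/2}c_i^{1/2}.$$

For the second assertion take $\xi_j=C^{-1/2}v_j$, the inverse being taken on the range of $C$. □

**Proposition 2.2.** *Let $\Lambda<\infty$ and $\epsilon>0$. There are a filter $\beta$ and an $\mathcal F_0$-measurable, $H$-valued random variable $\zeta_0$ such that*

$$E_{-1}\zeta_0=0,\qquad E|\zeta_0|^2\le1+\epsilon,\qquad g(\beta)\le\Lambda,\qquad\rho_m(\beta)\to0,$$

*and, as random variables, $B_k=\langle\zeta_0,\beta_k\rangle$ for all $k\ge0$.*

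**Proof.** The set $\mathcal Q$ of nonnegative operators on $H$ with trace at most one is convex, and compact in the weak operator topology. To each pair $(\xi,\tau)$ associate the function

$$f(Q)=\Lambda+\Lambda\operatorname{tr}(QV_\xi)-2Es_\tau(\xi).$$

It is affine, and it is continuous on $\mathcal Q$ because $V_\xi$ is of trace class. By (8), it is nonnegative at the projection on a leading eigenvector of $V_\xi$. These functions form a convex family, since one can choose between two pairs with a $\mathcal G_0$-measurable coin.

Ky Fan's lemma states that a convex family of continuous affine functions on a compact convex set, each nonnegative somewhere, is nonnegative at a common point [Diestel, Jarchow and Tonge (1995), Chapter 9]. Let $Q$ be such a point. Multiplying $\xi$ by a constant and optimizing gives

$$Es_\tau(\xi)\le\Lambda\,\mathcal E(Q^{1/2}\xi)^{1/2}\qquad\text{for all }(\xi,\tau).\tag{9}$$

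Choose $0<u_i\uparrow\infty$ with $\sum u_i|d_i|^2\le\epsilon$, and add $\sum u_i\,d_i\otimes d_i$ to $Q$. Then (9) still holds, $\operatorname{tr}Q\le1+\epsilon$, and

$$\sum_iu_i\langle h,d_i\rangle^2\le|Q^{1/2}h|^2 .$$

Hence $Q$ is injective, and $d_i=Q^{1/2}\alpha_i$ for vectors $\alpha_i$ satisfying $\sum u_i\langle h,\alpha_i\rangle^2\le|h|^2$ for all $h$.

Put $\beta_k=\alpha_0+\dots+\alpha_k$. Then $\rho_m(\beta)^2\le1/u_m$ and $s_k(\xi)=Y_k(Q^{1/2}\xi,\beta)$. Any input is approximated in energy by its projections on finitely many eigenvectors of $Q$, and these projections have the form $Q^{1/2}\xi$. So (9) gives $g(\beta)\le\Lambda$.

Finally, let $(e_i)$ be an orthonormal eigenbasis of $Q$, with eigenvalues $\lambda_i$. Each $e_i$ is itself an $\mathcal F_0$-measurable random variable with $E_{-1}e_i=0$. Set $\zeta_0(\omega)=\sum_i\lambda_i^{1/2}e_i(\omega)\,e_i$. Then $E|\zeta_0|^2=\operatorname{tr}Q$, and $\langle\zeta_0,h\rangle$ is the random variable $Q^{1/2}h$. □

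### 2.2. *From boundedness to convergence*

**Proposition 2.3.** *If $g(\beta)<\infty$ and $\rho_m(\beta)\to0$, then $g(T^m\beta)\to0$. Consequently, $\beta_k$ converges in $H$.*

**Proof.** Take independent pairs $(\xi,\tau)$ and $(\xi',\tau')$, with energies at most one and $\tau'\le L$. Let $a,b>0$ satisfy $a^2+b^2=1$. We run the first input until $\tau$, wait until $\mu=\tau+m$, and then run the second:

$$\eta_j=a\,\xi_j1_{\{j\le\tau\}}+b\,\xi'_{j-\mu}1_{\{j>\mu\}} .$$

The information at time $j$ is $\mathcal G_j$ on $\{\mu>j\}$, and $\mathcal G_j\otimes\mathcal G'_{j-t}$ on $\{\mu=t\}$ for $t\le j$. For this filtration, $\eta$ is an input of energy at most one and $\mu+\tau'$ is a bounded stopping time. With $\alpha_i=\beta_i-\beta_{i-1}$,

$$Y_{\mu+\tau'}(\eta,\beta)=aY_\tau(\xi,T^m\beta)+bY_{\tau'}(\xi',\beta)+a\sum_{i=1}^{\tau'}Y_\tau(\xi,T^{m+i}\alpha).$$

By orthogonality of martingale differences, for $i\ge1$,

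$$EY_\tau(\xi,T^{m+i}\alpha)^2\le\sum_kEY_k(\xi,T^{m+i}\alpha)^2=\sum_j\sum_{l\ge m+i}E\langle\xi_j,\alpha_l\rangle^2\le\rho_m(\beta)^2 .$$

Taking expectations, and then the supremum over $(\xi,\tau)$, we get

$$g(\beta)\ge a\,g(T^m\beta)+b\,EY_{\tau'}(\xi',\beta)-L\rho_m(\beta).$$

Let $m\to\infty$, and then take the supremum over $(\xi',\tau')$. This gives

$$a\limsup_mg(T^m\beta)\le(1-b)g(\beta)\le a^2g(\beta).$$

Letting $a\to0$ proves the first assertion. The second follows from (7) applied to $T^m\beta$. □

### 2.3. *Maximal inequalities*

**Proposition 2.4.** *Let $r$ be a filter with $r_k\to0$ and $g(r)\le1$. Let $\xi$ be an input vanishing after time $n$, and put*

$$Y^*=\sup_k|Y_k(\xi,r)|,\qquad q_t=\sum_{j\le t}E(|\xi_j|^2|\mathcal G_{j-1}).$$

*Then, for all $\lambda,v>0$ and all integers $p\ge1$,*

$$\lambda^2P(Y^*>\lambda)\le2\,\mathcal E(\xi),\tag{10}$$

$$\|Y^*\|\le36\,\mathcal E(\xi)^{1/2},\tag{11}$$

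$$P\Big(Y^*>35\sqrt{pv},\ q_n+\sum_j|\xi_j|^2\le v\Big)\le e^{-p}.\tag{12}$$

**Proof.** Fix $K\ge n$ and suppose that $\pi=P(\max_{k\le K}Y_k(\xi,r)>\lambda)>0$. For $L>K$, run independent copies $\xi^0,\dots,\xi^{J-1}$ of $\xi$, with copy $i$ delayed by $iL$. Stop at the first time $iL+k$, $1\le k\le K$, at which $Y_k(\xi^i,r)>\lambda$. If there is no such time, stop at $JL$.

The stopped input has energy at most $\sum_i(1-\pi)^i\mathcal E(\xi)\le\mathcal E(\xi)/\pi$. At the stopping time, the successful copy contributes more than $\lambda$. A copy that has failed contributes at most $\sum_j|\xi^i_j|\sup_{k\ge L-n}|r_k|$ in absolute value. Letting $L\to\infty$ and using $g(r)\le1$, we obtain

$$\lambda\big(1-(1-\pi)^J\big)\le(\mathcal E(\xi)/\pi)^{1/2}.$$

Let $J\to\infty$, then $K\to\infty$, and repeat the argument for $-\xi$. This proves (10).

For stopping times $\mu\le\nu$, let $U_{\mu,\nu}$ be the variable $Y^*$ for the input $(\xi_j1_{\{\mu<j\le\nu\}})$. It is subadditive over adjacent intervals. Since $|r_k|\le2$ by (7), we have $U_{t-1,t}\le2|\xi_t|$.

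Given $\mu$ and $y,u>0$, let $\nu$ be the first $t>\mu$ with $U_{\mu,t}>y$, and $\nu=\infty$ if there is none. This is a stopping time. For $A\in\mathcal G_\mu$, the input

$$\xi_j\,1_A\,1_{\{\mu<j\le\nu,\ q_j-q_\mu\le u\}}$$

has energy at most $uP(A)$. So (10) yields, on $\{\mu<\infty\}$,

$$P(\nu<\infty,\ q_\nu-q_\mu\le u\mid\mathcal G_\mu)\le2u/y^2.\tag{13}$$

To prove (11), put $U^*=\max_tU_{0,t}$ and $F=\max(q_n^{1/2},\max_j|\xi_j|)$. Then $Y^*\le U^*\in L_2$ and $EF^2\le2\mathcal E(\xi)$. Let $\mu$ be the first $t$ with $U_{0,t}>\lambda$. On $\{U^*>3\lambda,\ 6F\le\lambda\}$ we have $U_{0,\mu}\le2\lambda$, and hence $U_{\mu,t}>\lambda$ for some $t$. By (13) with $y=\lambda$ and $u=\lambda^2/36$,

$$P(U^*>3\lambda)\le\tfrac1{18}P(U^*>\lambda)+P(6F>\lambda).$$

Integration against $2\lambda\,d\lambda$ gives $(\frac19-\frac1{18})\|U^*\|^2\le72\,\mathcal E(\xi)$, which proves (11).

To prove (12), take $y=\sqrt{v/p}$ and $\nu_0=0$. Let $\nu_{i+1}$ be the first $t>\nu_i$ with $U_{\nu_i,t}>y$. By (13) with $u=y^2/8$, on $\{\nu_i<\infty\}$,

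$$E\big[1_{\{\nu_{i+1}<\infty\}}\exp\big(-16(q_{\nu_{i+1}}-q_{\nu_i})/y^2\big)\,\big|\,\mathcal G_{\nu_i}\big]\le\tfrac14+e^{-2}<\tfrac12 .$$

Therefore $P(\nu_{25p}<\infty,\ q_n\le v)\le2^{-25p}e^{16p}\le e^{-p}$. If instead $\nu_{25p}=\infty$ and $\sum|\xi_j|^2\le v$, then subadditivity and the Cauchy–Schwarz inequality give

$$Y^*\le25py+2\sum_{i\ge1:\,\nu_i<\infty}|\xi_{\nu_i}|\le35\sqrt{pv}.\qquad\square$$

### 2.4. *Martingale approximation*

Take $\zeta_0$ and $\beta$ from Proposition 2.2, and put $\zeta_j=\zeta_0\circ\theta^j$. By Proposition 2.3, $\beta_k$ has a limit $\beta_\infty$, so $B_k\to D=\langle\zeta_0,\beta_\infty\rangle$. The filter $r_k=\beta_k-\beta_\infty$ tends to zero, $g(r)\le\Lambda$, and $g(T^mr)\to0$.

Since $P_jS_k=B_{k-j}\circ\theta^j$ for $1\le j\le k$, we have $\bar S_k-M_k=Y_k(\zeta,r)$. Apply (11) to the input $(\zeta_1,\dots,\zeta_n)$ and let $\epsilon\to0$. This proves (3).

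Now take $\epsilon=1$, fix $m$, and put $Z_k=E_k(S_{k+m}-S_k)=Z_0\circ\theta^k$. Because $P_jZ_k=(B_{k+m-j}-B_{k-j})\circ\theta^j$ for $j\le k$,

$$\bar S_k-M_k=Y_k(\zeta,T^mr)-Z_k+E_0Z_k.\tag{14}$$

For integrable $\mathcal F_0$-measurable $f$, Hopf's ergodic theorem for the Markov operator $f\mapsto E_0(f\circ\theta)$ gives $n^{-1}\sum_{j\le n}E_0(f\circ\theta^j)\to Ef$, almost surely and in $L_1$. For any $c>0$,

$$\max_{k\le n}(E_0Z_k)^2\le E_0\max_{k\le n}Z_k^2\le c^2+\sum_{k\le n}E_0\big(Z_k^21_{\{|Z_k|>c\}}\big).$$

The first two expressions are therefore $o(n)$, almost surely and in $L_1$. Applying (11) to the inputs $(1_A\zeta_j)_{j\le n}$ with $A\in\mathcal F_0$, we also get

$$E_0\max_{k\le n}Y_k(\zeta,T^mr)^2\le36^2g(T^mr)^2\sum_{j\le n}E_0|\zeta_j|^2 .$$

Insert these bounds in (14), and let $n\to\infty$ and then $m\to\infty$. This proves (4).

Finally, use (12) with $n=2^l$, $v=5n$ and $p=\lceil2\log l\rceil$. Since $E|\zeta_0|^2\le2$, the ergodic theorem shows that, almost surely, the constraint in (12) holds for all large $l$. By the Borel–Cantelli lemma, with an absolute constant $c$,

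$$\limsup_n\frac{|Y_n(\zeta,T^mr)|}{\sqrt{n\log\log n}}\le c\,g(T^mr)\qquad\text{a.s.}$$

Both $Z_n$ and $E_0Z_n$ are $o(\sqrt n)$ almost surely. So (5) follows from (14) on letting $m\to\infty$. □

## 3. Proof of Theorem 1.2

### 3.1. *Construction of models*

For an input $\xi$ define

$$\pi_n(\xi,\lambda)=\sum_{t\in Z}P\Big(\max_{1\le k\le n}|s_{t+k}-s_t|>\lambda\Big),$$

and let $\bar\pi_n(\xi,\lambda)$ be the same sum restricted to $t\le0$. Both are finite for $\lambda>0$, since $\sum_tE(s_t-s_{t-1})^2\le\mathcal E(\xi)\sum|d_i|^2$.

**Lemma 3.1.** *Let $\xi^1,\xi^2,\dots$ be inputs with $\sum_lV_{\xi^l}\le I$, and let $p_l>0$. There is a model of $\Gamma$ whose partial sums satisfy, for all $l$, $n$ and $\lambda>0$,*

$$P\Big(\max_{k\le n}|S'_k|>\lambda/\sqrt{p_l}\Big)\ge\tfrac12\big(1-\exp(-p_l\,\pi_n(\xi^l,\lambda))\big).\tag{15}$$

*The same bound holds with $\bar S'_k$ and $\bar\pi_n$ in place of $S_k'$ and $\pi_n$.*

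**Proof.** We use the following objects, all independent.

- For each index $c=(l,t,u)$ with $t\in Z$ and $1\le u\le\lceil p_l\rceil$: a copy $\xi^c$ of $\xi^l$, and a symmetric variable $\epsilon_c\in\{0,\pm1\}$ with $P(\epsilon_c\ne0)=p_l/\lceil p_l\rceil$.
- For each $j\in Z$: a centered Gaussian process $(G_j(h))_{h\in H}$ with covariance operator $I-\sum_lV_{\xi^l}$.
- A copy $(X_n^\infty)_{n\in Z}$ of the sequence $(E_{-\infty}X_n)_{n\in Z}$.

Put

$$\iota_j(h)=G_j(h)+\sum_{c=(l,t,u)}p_l^{-1/2}\epsilon_c\langle\xi^c_{t+j},h\rangle,\qquad X'_n=X_n^\infty+\sum_{i\ge0}\iota_{n-i}(d_i).$$

Let $\mathcal F'_j$ be generated by the whole sequence $X^\infty$ and by all $G_i$ and $\epsilon_c\xi^c_{t+i}$ with $i\le j$. The $\iota_j(h)$ are stationary martingale differences, linear in $h$, and $E\iota_j(h)^2=|h|^2$. Thus the series converge in $L_2$, and for $n\ge0$,

$$E(X'_n|\mathcal F'_0)=X_n^\infty+\sum_{i\ge n}\iota_{n-i}(d_i).$$

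Comparison with $E_0X_n=E_{-\infty}X_n+\sum_{i\ge n}d_i\circ\theta^{n-i}$ shows that $X'$ has matrix $\Gamma$. The underlying transformation is the product of an ergodic transformation and a Bernoulli shift, so it is ergodic.

The index $c$ contributes $p_l^{-1/2}\epsilon_c(s_{t+k}(\xi^c)-s_t(\xi^c))$ to $S'_k$. Fix $l$ and enumerate the corresponding indices. Let $A_c$ be the event that this contribution exceeds $\lambda/\sqrt{p_l}$ in absolute value for some $k\le n$. These events are independent, and $\sum_cP(A_c)=p_l\pi_n(\xi^l,\lambda)$.

We conclude as in Lévy's inequality. Changing the sign of $\epsilon_c$ preserves the measure and the event that $A_c$ is the first to occur. On that event, at least one of the two signs gives $\max_{k\le n}|S'_k|>\lambda/\sqrt{p_l}$. So the left side of (15) is at least $\frac12P(\bigcup A_c)$, which proves (15).

An index with $t\le0$ makes the same contribution to $\bar S'_k=\sum_{j=1}^k\iota_j(B_{k-j})$ as to $S_k'$. Using only these indices proves the last assertion. □

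### 3.2. *Stochastic unboundedness*

For any measure $\mu$, measurable function $f$ and set $A$,

$$\int_Af^+\,d\mu\le2\mu(A)^{1/2}\sup_{\lambda>0}\lambda\,\mu(f>\lambda)^{1/2}.\tag{16}$$

Indeed, if the supremum is $K$, the left side is at most $\int_0^\infty\min(\mu(A),K^2/\lambda^2)\,d\lambda$.

Suppose that $\Lambda=\infty$. By (8), there are pairs $(\xi^l,\tau_l)$ with $V_{\xi^l}\le2^{-l}I$, $\tau_l\le n_l$ and $Es_{\tau_l}(\xi^l)>2l$. By (16), there are $\lambda_l>0$ such that $a_l=P(s_{\tau_l}(\xi^l)>\lambda_l)$ satisfies $\lambda_l^2a_l>l^2$. The terms with $-n_l<t\le0$ show that $\bar\pi_{2n_l}(\xi^l,\lambda_l)\ge n_la_l$. Lemma 3.1 with $p_l=1/(n_la_l)$ gives

$$P\Big(\max_{k\le2n_l}|S'_k|>l\sqrt{n_l}\Big)\ge\tfrac12(1-e^{-1})\qquad\text{for all }l,$$

and the same bound for $\bar S'_k$. □

**Remark 3.2.** Inequality (3) is sharp up to its absolute constant, for every $\Gamma$ with $\Lambda<\infty$. Apply the preceding argument to a single input and the filter $B-D$. For any $0<a<\Lambda/2$, it gives a model and an $n$ such that $\max_{k\le2n}|\bar S_k-M_k|>a\sqrt n$ with probability at least $\frac12(1-e^{-1})$. Hence the supremum of $n^{-1/2}\|\max_{k\le n}|\bar S_k-M_k|\|$ over all $n$ and all models lies between $\Lambda/6$ and $36\Lambda$.

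## 4. Proof of Theorem 1.4

### 4.1. *A weak type inequality*

**Lemma 4.1.** (a) *If an input $\xi$ takes values in $H_m^\perp$, then*

$$\lambda^2\pi_n(\xi,\lambda)\le2n\Lambda_{n,m}^2\|V_\xi\|_{\rm op}.$$

(b) *If $\Lambda_{n,m}>2a>0$, there are $m'>m$, $\lambda>0$ and an input with values in $H_{m'}\ominus H_m$ such that $V_\xi\le I$ and $\lambda^2\pi_n(\xi,\lambda)>a^2n$.*

**Proof.** For inputs with values in $H_m^\perp$, projecting the $d_i$ on $H_m^\perp$ does not change $s_t$. We apply Lemma 2.1 to the projected sequence.

(a) For $t$ in a finite set, let $\tau_t$ be the first $k\le n$ with $s_{t+k}-s_t>\lambda$. In all other cases let $\tau_t=0$. Then $\lambda N\le\Lambda_{n,m}(nN\|V_\xi\|_{\rm op})^{1/2}$. Let the finite set increase to $Z$, and repeat for $-\xi$.

(b) Lemma 2.1 provides $(\tau_t)$ and an input of the required kind with $E\sum_t(s_{t+\tau_t}-s_t)>2a\sqrt{nN}$. Apply (16) to the product of counting measure and $P$, with $A=\{(t,\omega):\tau_t(\omega)>0\}$. □

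Put $b_{k,j}=B_{k-j}-B_{-j}$. Since $E_{-\infty}X_0=0$, we have $S_k=\sum_jb_{k,j}\circ\theta^j$ and $ES_k^2=\sum_j|b_{k,j}|^2$. For a bounded linear map $\iota:H\to L_2(\mathcal F_0)\ominus L_2(\mathcal F_{-1})$, define $S_k^\iota=\sum_j\iota(b_{k,j})\circ\theta^j$.

**Lemma 4.2.** *If $\iota$ vanishes on $H_m$ and has norm at most $\kappa$, then for $y>0$,*

$$P\Big(\max_{k\le n}|S^\iota_k|>y\sqrt n\Big)\le2\kappa^2\Lambda_{n,m}^2/y^2.\tag{17}$$

**Proof.** For $L>m+n$, let $(e_i)$ be an orthonormal basis of $H_L\ominus H_m$. Put $\xi_j=\sum_i(\iota(e_i)\circ\theta^j)\,e_i$ for $1\le j\le L$. Then $V_\xi\le L\kappa^2I$.

For $0\le t\le L-n$, the vector $(s_{t+k}-s_t)_{k\le n}$ has the law of $(\sum_{j>-t}\iota(b_{k,j})\circ\theta^j)_{k\le n}$. The latter tends in $L_2$ to $(S_k^\iota)_{k\le n}$ as $t\to\infty$. Divide the inequality of Lemma 4.1(a) by $L$ and let $L\to\infty$. □

### 4.2. *Necessity of (6)*

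Assume that Donsker's theorem holds in every model. With all inputs zero, Lemma 3.1 produces a Gaussian model. Hence $ES_n^2/n$ has a finite limit $\sigma^2$. By Fatou's lemma, the limit in any model is $\sigma'W$ with $0\le\sigma'\le\sigma$.

Suppose that $\sup_n\Lambda_n=\infty$. Lemma 4.1(b) and scaling give inputs with $V_{\xi^l}\le2^{-l}I$ and $\lambda_l^2\pi_{n_l}(\xi^l,\lambda_l)>l^2n_l$. Take $p_l=1/\pi_{n_l}(\xi^l,\lambda_l)$. By (15), $\max_{k\le n}|S_k'|/\sqrt n$ is not stochastically bounded, a contradiction.

Suppose that the last condition in (6) fails. Then, for some $a>0$, Lemma 4.1(b) gives inductively $n_l\to\infty$ and inputs with values in mutually orthogonal subspaces such that

$$V_{\xi^l}\le I,\qquad\lambda_l^2\pi_{n_l}(\xi^l,\lambda_l)>a^2n_l .$$

By orthogonality, $\sum_lV_{\xi^l}\le I$. Fix $y>0$, take $p_l=1/(y^2\pi_{n_l}(\xi^l,\lambda_l))$ in Lemma 3.1, and let $l\to\infty$ in (15). Donsker's theorem for this model implies

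$$P\Big(\sigma\sup_t|W(t)|\ge ay\Big)\ge\tfrac12\big(1-e^{-1/y^2}\big).$$

This is false for large $y$.

### 4.3. *Sufficiency of (6)*

Since (6) depends only on $\Gamma$, it suffices to treat the given sequence. Let $\Pi_m$ be the projection on $H_m$. Apply (17) in the Gaussian model, with $\iota=I-\Pi_m$ and $y\sqrt n$ equal to the standard deviation of $S_n^\iota$. This gives

$$\sum_j|(I-\Pi_m)b_{n,j}|^2\le7n\Lambda_{n,m}^2.\tag{18}$$

Given $m$ and $\kappa>0$, choose a map $\iota$ that vanishes on $H_m^\perp$, has bounded random variables as its values, and satisfies $\|\iota-\Pi_m\|_{\rm op}\le\kappa$. It is obtained by sending each vector $e$ of an orthonormal basis of $H_m$ to $P_0(e1_{\{-K\le e\le K\}})$, with $K$ large.

Put $W_n(t)=S_{[nt]}/\sqrt n$ and $W_n^\iota(t)=S^\iota_{[nt]}/\sqrt n$. We have

$$S-S^\iota=S^{\Pi_m-\iota}+S^{I-\Pi_m}.$$

By (6), (17) and (18), the difference $W_n-W_n^\iota$ tends to zero when $n\to\infty$ and then $m\to\infty$, $\kappa\to0$. This holds in probability for the uniform norm, and in $L_2$ for each fixed $t$.

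Now $S_k^\iota=\sum_j\langle\zeta_j,b_{k,j}\rangle$, where the $\zeta_j$ are bounded, stationary, $H_m$-valued martingale differences. Burkholder's inequality gives $E(S_k^\iota)^4=O((ES_k^2)^2)=O(k^2)$. Hence $(W_n^\iota)$ is tight, with continuous limit points [Billingsley (1968), Theorems 12.2 and 15.5].

To identify these limit points we use averaging, as in Peligrad and Utev (2006). A fixed linear combination of values of $W_n^\iota$ has the form $\sum_j\langle\zeta_j,c_{n,j}\rangle$, with $\sum_j|c_{n,j}|^2=O(1)$. Since $b_{k,j}-b_{k,j+1}=d_{k-j}-d_{-j}$, we also have $\sum_j|c_{n,j}-c_{n,j+1}|^2=O(1/n)$. Therefore

$$\sum_j|c_{n,j}-c_{n,j+1}|\,(|c_{n,j}|+|c_{n,j+1}|)\to0,\tag{19}$$

and in particular $\max_j|c_{n,j}|\to0$.

The sum of the conditional variances differs from its expectation by $\sum_j\langle C_jc_{n,j},c_{n,j}\rangle$, where $C_j=E_{j-1}(\zeta_j\otimes\zeta_j)-E(\zeta_0\otimes\zeta_0)$. By (19), for fixed $q$ this sum changes by $o(1)$ when $C_j$ is replaced by $q^{-1}(C_{j+1}+\dots+C_{j+q})$. These averages tend to zero in $L_1$ as $q\to\infty$, by ergodicity. So the sum tends to zero in $L_1$. By the martingale central limit theorem, every limit point of $(W_n^\iota)$ is a centered Gaussian process whose covariance is the limit of the covariances along the same subsequence.

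The approximation above transfers tightness and this description of the limit points to $(W_n)$. By stationarity and $ES_n^2/n\to\sigma^2$, the covariance of $W_n$ tends to $\sigma^2\min(s,t)$. Thus $W_n$ converges weakly to $\sigma W$. □

## 5. Proof of Theorem 1.5

For a filter $b$ let $\Lambda(b)=\sup\{EY_\tau(\xi,b):V_\xi\le I\}$. This functional is subadditive and vanishes on constants, and $\Lambda=\Lambda(B)$ by (8). Put $A_q=q^{-1}(I+T+\dots+T^{q-1})$.

### 5.1. *Upper bounds*

Fix $(\xi,\tau)$ with $V_\xi\le I$. We have $s_\tau=\sum_{i\ge0}\sum_{j\le\tau-i}\langle\xi_j,d_i\rangle$. The term $i=0$ has mean zero. By Doob's inequality, the term $i\ge1$ has mean at most $2|d_i|$. This proves the first bound in (i).

Next, suppose that $b_k=\int z^kf(z)\,dz$ for $k\ge0$, where $dz$ is normalized arc length on the unit circle and $f$ is integrable, with values in the complexification of $H$. Extending the inner product bilinearly,

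$$Y_\tau(\xi,b)=\int z^\tau\sum_{j\le\tau}z^{-j}\langle\xi_j,f(z)\rangle\,dz .$$

The inner sum is a stopped martingale with $L_2$ norm at most $|f(z)|$. Hence

$$\Lambda(b)\le\int|f(z)|\,dz.\tag{20}$$

The filter $c=(I-T^q)B$ satisfies $\sum_k|c_k|^2=\sum_{k\ge0}\|P_{-k}S_q\|^2\le\|E_0S_q\|^2$. For $b=A_qc$ we may take

$$f(z)=\frac{1+z+\dots+z^{q-1}}q\sum_{k\ge0}c_kz^{-k}.$$

By (20), the Cauchy–Schwarz inequality and Parseval's identity, $\Lambda(A_qc)\le q^{-1/2}\|E_0S_q\|$. Since $A_q-A_{2q}=\frac12A_q(I-T^q)$, telescoping gives

$$Es_\tau\le\frac12\sum_{l<L}2^{-l/2}\|E_0S_{2^l}\|+EY_\tau(\xi,A_{2^L}B).$$

As $q\to\infty$, we have $(A_qB)_k-(A_qB)_0\to0$ for each $k$, because $d_i\to0$. Since $\tau$ is bounded and constant filters contribute nothing, the last term tends to zero as $L\to\infty$. This proves (i).

In case (iii), $H$ is the real line and $B$ differs from a constant by $r_k=-\sum_{i>k}a_i$. For $p\ge2$, martingale differences $\eta_j$ in $\ell_p$ satisfy $E|\sum\eta_j|_p^2\le c\,p\sum E|\eta_j|_p^2$, with $c$ absolute [Pinelis (1994)]. Applied to the sequence $(Y_k(\xi,b))_k$, this gives $\Lambda(b)\le\sqrt{cp}\,|b|_p$.

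The restriction of $r$ to $2^l\le\log k<2^{l+1}$ has $\ell_p$ norm $O(2^{-l\gamma})$ for $p=2^{l+1}$. It therefore contributes $O(2^{l(1/2-\gamma)})$ to $\Lambda$. These bounds are summable for $\gamma>1/2$, which proves the first assertion of (iii).

### 5.2. *Lower bounds*

**Lemma 5.1.** *For $q=2^l$ put $\delta_l=(A_qB)_{2q}-(A_qB)_q$. If $\sum_{l=0}^Lh_l\otimes h_l\le I$, then $\sum_{l=0}^L\langle h_l,\delta_l\rangle\le2\Lambda$.*

**Proof.** Let $\omega_0,\dots,\omega_L$ be independent and uniform on $\{0,1\}$, and put

$$\tau=2^{L+1}+\sum_{i=0}^L2^i\omega_i,\qquad t_l=2^{L+1}-2^l+\sum_{i>l}2^i\omega_i .$$

Then $1\le t_L<t_{L-1}<\dots<t_0<\tau$. Reveal $\omega_l$ at time $t_l$, which is determined by the digits revealed earlier. Put $\xi_{t_l}=(2\omega_l-1)h_l$, and $\xi_j=0$ at all other times. This is an input with $V_\xi=\sum h_l\otimes h_l$, and $\tau$ is a stopping time.

Given $\omega_l$, the lag $\tau-t_l$ is uniform on the integers of $[q,2q)$ if $\omega_l=0$, and of $[2q,3q)$ if $\omega_l=1$. Thus $Es_\tau=\frac12\sum_l\langle h_l,\delta_l\rangle$. □

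To complete (iii), take

$$B_k=1+l^{-1/2}\sin^2(\pi k/2^l)\quad\text{for }2\cdot2^l\le k<3\cdot2^l,\ l=2,4,6,\dots,$$

and $B_k=1$ for all other $k\ge0$. The coefficients $a_k=B_k-B_{k-1}$ are square summable, and $\sum_{i>k}a_i=O((\log k)^{-1/2})$. For even $l\ge2$ we have $\delta_l=\frac12l^{-1/2}$. So $\sum\delta_l^2=\infty$, and $\Lambda=\infty$ by Lemma 5.1.

It remains to prove (ii). Condition (1) is equivalent to the convergence of the dyadic series in (i) [Peligrad and Utev (2005), Lemmas 2.6 and 2.7], so it implies $\Lambda<\infty$.

Conversely, let $\nu$ be the spectral measure of $X_0$ for the transition operator. Then $\Gamma_{ij}=\int x^{i+j}\,d\nu$, and $\nu(\{1\})=0$ by ergodicity. We can identify $H$ with $L_2((-1,1),\nu)$ and $d_i$ with the function $x^i\sqrt{1-x^2}$.

Let $J_l=\{x:2^{-l-2}<1-x\le2^{-l-1}\}$ and $q=2^l$. On $J_l$ we have $d_i\ge1/(16\sqrt q)$ for $i\le3q$. Since $\delta_l$ is an average of sums of $q$ such terms, $\delta_l\ge\sqrt q/16$ on $J_l$. Take $h_l=\nu(J_l)^{-1/2}1_{J_l}$, or $h_l=0$ if $\nu(J_l)=0$. The nonzero $h_l$ are orthonormal, so Lemma 5.1 yields

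$$\sum_{l\ge0}2^{l/2}\nu(J_l)^{1/2}\le32\Lambda .$$

On the other hand, $\|E_0S_n\|$ is the $L_2(\nu)$ norm of $x+\dots+x^n$. Hence

$$\|E_0S_n\|\le\|X_0\|+\sum_{l\ge0}\min(n,2^{l+2})\,\nu(J_l)^{1/2}.$$

Since $\sum_nn^{-3/2}\min(n,2^{l+2})=O(2^{l/2})$, the finiteness of $\Lambda$ implies (1). □
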